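\documentclass[preprint]{elsarticle}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\lp}{{\la^+}}
\newcommand{\mm}{{\mu^-}}
\newcommand{\si}{\sigma}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Wg}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{frontmatter}

\title{An integral resolution for the skew Pieri rule}
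\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Pieri rule \sep skew Schur functors \sep Koszul complex \sep good filtration
\MSC 05E05 \sep 05E10 \sep 20C30 \sep 20G05
\end{keyword}

\begin{abstract}
The skew Pieri rule of Assaf and McNamara writes $s_{\la/\mu}s_n$ as an
alternating sum of skew Schur functions. We show that this sum is the Euler
characteristic of a resolution, defined over every commutative ring, whose
terms are filtered by the corresponding skew Schur functors. This solves a
problem of Konvalinka and Lauve. The full skew Littlewood--Richardson rule
lifts in the same way in characteristic $0$, and in characteristic $p$ when
each connected component of the second shape meets fewer than $p$ diagonals.
This bound is sharp for every $p$, so the full rule does not lift to the
integers. We also give a sharp bound on $p$ beyond which the filtrations can
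be replaced by direct sums.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Many identities between Schur functions are the numerical traces of
statements about representations of the general linear group. A positive
identity, such as the Pieri rule, records a direct sum decomposition in
characteristic zero and a filtration over the integers \cite{AB85}. An
identity with alternating signs is expected to record an exact sequence. The
best-known case is the Jacobi--Trudi identity, whose sequence was found by
Zelevinsky \cite{Zel87} and Akin \cite{Aki88}.

Assaf and McNamara \cite{AM11} discovered an alternating identity of another
kind. Roughly, their \emph{skew Pieri rule} computes $s_{\la/\mu}s_n$ by
attaching $n$ cells to $\la/\mu$, as a horizontal strip on the outside and a
vertical strip on the inside, with a minus sign for each inside cell. They
conjectured a \emph{skew Littlewood--Richardson rule} for
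$s_{\la/\mu}s_{\si/\tau}$, which Lam, Lauve and Sottile proved \cite{LLS11};
see \cite{BMOR} for a second proof. There are now skew
Murnaghan--Nakayama rules \cite{Kon12,JL26}, as well as skew Pieri rules for
Hall--Littlewood \cite{KL13}, Macdonald \cite{War13} and quasisymmetric Schur
functions \cite{TvW18}. None of these results constructs maps between
modules. Konvalinka and Lauve \cite{KL13} posed the problem of explaining the
skew Pieri rule by representation theory, and named Zelevinsky's resolution
as the model for an answer. We know of no earlier solution.

Our main result is such a resolution. It exists for every skew shape, every
$n$ and every commutative ring, and its $k$th term is filtered by the Schur
functors of exactly those shapes in the rule that have $k$ new inside cells.
Taking characters gives back the skew Pieri rule, and taking a weight space
gives a resolution for the symmetric group.

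One would like the same for the whole skew Littlewood--Richardson rule, and
one would like direct sums in place of filtrations. We prove both in
characteristic zero and above explicit bounds on the characteristic. We then
show that the bounds are sharp and that both statements are false over
$\ZZ$. These negative results apply to all exact sequences with the
prescribed factors, however they are constructed.

On characters, our construction reduces to the Hopf-algebraic argument of Lam
\cite[Appendix]{AM11} and of \cite{LLS11}, with a Koszul complex in the role
of the antipode. It relies on viewing skew Schur functors as multiplicity
spaces, an idea due to Donkin \cite{Don88}, and on a variant of Kulkarni's
skew representative theorem \cite{Kul00}.

Section~\ref{sec:prelims} collects what we need about Schur functors, and
Section~\ref{sec:results} states the results. In Section~\ref{sec:skewing}
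we develop the skewing operation and prove the main theorem.
Section~\ref{sec:lr} treats the skew Littlewood--Richardson rule, and
Section~\ref{sec:obstructions} proves that our bounds are sharp. We end in
Section~\ref{sec:conclusion} with a description of the differential and a
question.

\section{Preliminaries}\label{sec:prelims}

Our notation for partitions and symmetric functions is that of
\cite{AM11,Mac95}. Diagrams are drawn in French notation, $\theta^t$ is the
transpose of a skew shape $\theta$, and $\theta*\eta$ is the skew shape made
of copies of $\theta$ and $\eta$ that share no row or column. A
\emph{ribbon} is a connected skew shape with no $2\times2$ square, and the
\emph{leg} of the hook $(a,1^l)$ is $l$. We write $\delta(\theta)$ for the
number of diagonals $\{i-j=\text{constant}\}$ that meet $\theta$. For a
nonempty partition $\pi$, the number $\delta(\pi)=\pi_1+\pi^t_1-1$ is its
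largest hook length.

A partition $\pi$ is a \emph{constituent} of $\theta$ if
$\langle s_\theta,s_\pi\rangle\neq0$. We use freely that a constituent of
$\alpha/\beta$ is contained in $\alpha$ and has no more rows or columns than
$\alpha/\beta$, and that $s_\theta$ is unchanged when $\theta$ is rotated by
$180^\circ$.

Throughout, $\kk$ is a principal ideal domain, possibly a field, and
$U,V,W,X,Y$ are free $\kk$-modules of finite rank. A \emph{functor} is a
strict polynomial functor of finite degree with values in such modules
\cite{FS97,Tou13}, and a \emph{bifunctor} is the same in two variables.
Homogeneous functors of degree $d$ are equivalent to $\kk$-free polynomial
representations of $\mathrm{GL}(V)$ of degree $d$, for any $V$ of rank at
least $d$. A sequence of functors is exact if it is exact at every $V$. A
functor $F$ has a character $\ch F$ and a dual $F^\sharp(V)=F(V^*)^*$ with
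the same character. A subscript on $\Hom$ or $\Ext$ names the variables in
which it is computed, and any other variables are parameters.

The divided powers $(\Sym^n)^\sharp$ and the self-dual tensor powers
$T^n(V)=V^{\otimes n}$ are projective, as are tensor products of
projectives. The functor $\Sym^n$ is injective, and for $F$ homogeneous of
degree $n$ the Yoneda lemma gives
\begin{equation}\label{equ:yoneda}
\Hom_X\bigl(F(X),\Sym^n(V\otimes X)\bigr)\cong F^\sharp(V).
\end{equation}
All of this is in \cite[Section 2]{Tou13}.

Let $S_\theta$ be the \emph{Schur functor} of Akin, Buchsbaum and Weyman
\cite{ABW82}, who denote it $L_{\theta^t}$. It is the image of the natural
map from the tensor product of exterior powers given by the columns of
$\theta$ to the tensor product of symmetric powers given by its rows. The
\emph{Weyl functor} is $\Delta_\theta=S_\theta^\sharp$. We say that $F$ is
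\emph{filtered by} a list of functors if it has a finite filtration whose
factors, in some order, are the members of the list. We call $F$ \emph{good}
if it is filtered by functors $S_\pi$ with $\pi$ a partition; the
multiplicities are then determined by $\ch F$. We will use the following
known results.

\begin{itemize}
\item[(P1)] \cite[Theorems II.2.16 and II.4.11]{ABW82} The functor
$S_\theta$ is defined over every commutative ring, has free values, commutes
with base change and has character $s_\theta$. It is the tensor product of
the Schur functors of the connected components of $\theta$, and
$S_{(n)}=\Sym^n$, $S_{(1^n)}=\Wg^n$. The bifunctor $S_\pi(W\oplus V)$ is
filtered by the $S_\nu(W)\otimes S_{\pi/\nu}(V)$ for $\nu\subseteq\pi$, each
occurring once.

\item[(P2)] \cite[Theorems III.1.4 and III.2.4]{ABW82} The bifunctor
$\Sym^n(U\otimes X)$ is filtered by the $S_\pi(U)\otimes S_\pi(X)$, and
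$\Wg^n(U\otimes X)$ by the $S_\pi(U)\otimes\Delta_{\pi^t}(X)$, where each
partition $\pi$ of $n$ occurs once.

\item[(P3)] \cite{Bof89,Kou91} Every $S_\theta$ is good. In particular,
tensor products of good functors are good.

\item[(P4)] \cite[II.4.13 and II.B.4]{Jan03}, \cite{Kra17} For partitions
$\pi$ and $\rho$, the module $\Ext^i(\Delta_\pi,S_\rho)$ is $\kk$ if $i=0$
and $\pi=\rho$, and is zero otherwise.

\item[(P5)] \cite{FFSS99,Tou10} For a functor $F$ and a bifunctor $B$ there
are natural \emph{adjunction} isomorphisms
\begin{align*}
\Ext^*_X(F(X),B(X,X))&\cong\Ext^*_{X,Y}(F(X\oplus Y),B(X,Y)),\\
\Ext^*_X(B(X,X),F(X))&\cong\Ext^*_{X,Y}(B(X,Y),F(X\oplus Y)).
\end{align*}
If $\Ext^*(F_i,G_i)$ is $\kk$-free for $i=1,2$, we also have the
\emph{K\"unneth formula}
\[
\Ext^*_{X,Y}\bigl(F_1(X)\otimes F_2(Y),G_1(X)\otimes G_2(Y)\bigr)
\cong\Ext^*(F_1,G_1)\otimes\Ext^*(F_2,G_2).
\]
\end{itemize}

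\begin{lemma}\label{lem:hom}
If $F$ and $G$ are good, then $\Ext^i(F^\sharp,G)=0$ for $i>0$, and
$\Hom(F^\sharp,G)$ is free of rank $\langle\ch F,\ch G\rangle$. As a functor
of either $F$ or $G$, it preserves the exactness of finite exact sequences
of good functors.
\end{lemma}

\begin{proof}
The first two claims follow from (P4) by induction on the lengths of the
filtrations. The last holds because a left exact functor preserves a finite
exact sequence of acyclic objects.
\end{proof}

\section{The skew Pieri resolution}\label{sec:results}

Fix skew shapes $\la/\mu$ and $\si/\tau$, and put $n=|\si/\tau|\geq1$. For
partitions $\lp\supseteq\la$ and $\mm\subseteq\mu$, define
\begin{equation}\label{equ:coefficient}
c(\lp,\mm)=\bigl\langle s_{\si/\tau},\ s_{\lp/\la}\,s_{(\mu/\mm)^t}\bigr\rangle .
\end{equation}
The skew Littlewood--Richardson rule, in its algebraic form, is as follows.

\begin{theorem}[\cite{AM11,LLS11}]\label{thm:known}
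We have
\[
s_{\la/\mu}\,s_{\si/\tau}=\sum_{k=0}^n(-1)^k
\sum_{\lp,\ \mm:\ |\mu/\mm|=k}c(\lp,\mm)\,s_{\lp/\mm}.
\]
\end{theorem}

For $\si/\tau=(n)$, the coefficient in the $k$th sum is $1$ if $\lp/\la$ is
an $(n-k)$-horizontal strip and $\mu/\mm$ is a $k$-vertical strip, and is
$0$ otherwise. This case is the skew Pieri rule
\cite[Theorem 3.2]{AM11}, which our main theorem strengthens.

\begin{theorem}\label{thm:main}
For every skew shape $\la/\mu$ and every $n\geq1$, and over every
commutative ring, there is an exact sequence of functors
\begin{equation}\label{equ:main}
0\to C_n\to\cdots\to C_1\to C_0\to S_{\la/\mu}\otimes\Sym^n\to0
\end{equation}
in which $C_k$ is filtered by the $S_{\lp/\mm}$ such that $\lp/\la$ is an
$(n-k)$-horizontal strip and $\mu/\mm$ is a $k$-vertical strip, with one
factor for each such pair $(\lp,\mm)$.
\end{theorem}

The sequence is explicit. Over $\ZZ$ its terms are
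\begin{equation}\label{equ:terms}
C_k(V)=\Hom_W\bigl(\Delta_\mu(W),\
S_\la(W\oplus V)\otimes\Sym^{n-k}(W\oplus V)\otimes\Wg^kW\bigr),
\end{equation}
that is, spaces of highest weight vectors of weight $\mu$ for
$\mathrm{GL}(W)$, and its maps are Koszul differentials. When
$\mu=\emptyset$ only $C_0$ survives, and we are left with the classical
Pieri filtration. The dual rule lifts as well, but with the arrows reversed.

\begin{theorem}\label{thm:dual}
For every skew shape $\la/\mu$ and every $n\geq1$, and over every
commutative ring, there is an exact sequence of functors
\[
0\to S_{\la/\mu}\otimes\Wg^n\to C_0\to C_1\to\cdots\to C_n\to0
\]
in which $C_k$ is filtered by the $S_{\lp/\mm}$ such that $\lp/\la$ is an
$(n-k)$-vertical strip and $\mu/\mm$ is a $k$-horizontal strip, with one
factor for each such pair.
\end{theorem}

Passing to the weight space of weight $(1,\dots,1)$ is exact, takes
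$S_\theta$ to the skew Specht module of shape $\theta$, and takes tensor
products to induction products. Thus every exact sequence that we construct
also gives one for the symmetric group.

\begin{example}\label{exa:main}
The expansion of $s_{322/11}s_2$ in \cite[Example 3.4]{AM11} comes from an
exact sequence over $\ZZ$,
\[
0\to S_{322}\to C_1\to C_0\to S_{322/11}\otimes\Sym^2\to0 .
\]
The factors of $C_1$ have shapes $3221/1$, $332/1$ and $422/1$. Those of
$C_0$ have shapes $3222/11$, $3321/11$, $4221/11$, $432/11$ and $522/11$.
\end{example}

To ask how far Theorem~\ref{thm:main} extends, we name the sequences that
lift Theorem~\ref{thm:known} term by term.

\begin{definition}\label{def:lr}
An \emph{LR-resolution} for $(\la/\mu,\si/\tau)$ over a commutative ring $R$
is an exact sequence of functors
\[
0\to C_n\to\cdots\to C_0\to S_{\la/\mu}\otimes S_{\si/\tau}\to0
\]
in which $C_k$ is filtered by the $S_{\lp/\mm}$ with $|\mu/\mm|=k$, with
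$c(\lp,\mm)$ factors for each pair. An \emph{LR-coresolution} is the same
with all arrows reversed. Either is \emph{direct} if each $C_k$ is the
direct sum of these factors.
\end{definition}

All values and all filtration factors here are free, so these notions are
preserved by base change. Call a skew shape \emph{nonsingular over $R$} if
all hook lengths of all its constituents are invertible in $R$. By
Lemma~\ref{lem:diagonals}, $\theta$ is nonsingular whenever $\delta(\theta)!$
is invertible.

\begin{theorem}\label{thm:lr}
Let $R$ be a commutative ring and let $\la/\mu$ be any skew shape.
\begin{enumerate}
\item[(a)] If each connected component of $\si/\tau$ is a single row or is
nonsingular over $R$, then $(\la/\mu,\si/\tau)$ has an LR-resolution over $R$.
\item[(b)] If each connected component of $\si/\tau$ is a single column or is
nonsingular over $R$, then $(\la/\mu,\si/\tau)$ has an LR-coresolution over $R$.
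\end{enumerate}
\end{theorem}

In particular, both exist over a field of characteristic $0$, and over a
field of characteristic $p$ if every component of $\si/\tau$ meets fewer
than $p$ diagonals. The next result shows that $p$ diagonals are too many.

\begin{theorem}\label{thm:ribbon}
Let $\kk$ be a field of characteristic $p>0$, and let $\si/\tau$ be a ribbon
with $p$ cells, $r$ rows and $s$ columns. Let $|\la/\mu|=m\geq0$, where
$\la$ is a square of side at least $p+m$. If $(\la/\mu,\si/\tau)$ has an
LR-resolution over $\kk$, then $r\leq m+1$. If it has an LR-coresolution,
then $s\leq m+1$.
\end{theorem}

Taking $m=0$, we see that the direction of the arrows in
Theorems~\ref{thm:main} and~\ref{thm:dual} is forced in every positive
characteristic. Also, $(333/333,\,21)$ has neither kind of sequence in
characteristic $3$, and hence has neither over $\ZZ$. Examples with a first
factor of any size $m$ come from primes $p\geq2m+3$ and ribbons with
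$r,s\geq m+2$. Since a shape with at most $p$ cells has a component meeting
$p$ diagonals only if it is a ribbon with $p$ cells, the last two theorems
give a complete answer up to degree $p$.

\begin{corollary}\label{cor:degreep}
Suppose $\kk$ is a field of characteristic $p$ and $|\si/\tau|\leq p$. An
LR-resolution (resp.\ LR-coresolution) exists for every $\la/\mu$ if and
only if $\si/\tau$ is not a ribbon with $p$ cells and at least two rows
(resp.\ columns).
\end{corollary}

Our last theorem concerns direct sums.

\begin{theorem}\label{thm:direct}
Let $N=\delta(\la)+\delta(\si/\tau)$.
\begin{enumerate}
\item[(a)] If $N!$ is invertible in $R$, then $(\la/\mu,\si/\tau)$ has a
direct LR-resolution and a direct LR-coresolution over $R$.
\item[(b)] Suppose $\la/\mu$ is connected and has cells in the first row and
the first column. If $(\la/\mu,\si/\tau)$ has a direct LR-resolution or a
direct LR-coresolution over a principal ideal domain $\kk$, then
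$\delta(\la)\in N\kk$.
\end{enumerate}
\end{theorem}

Every nonempty connected skew diagram can be positioned as in (b), and then
$0<\delta(\la)<N$. For such shapes a direct sequence never exists over
$\ZZ$, so the filtrations in Theorem~\ref{thm:main} cannot be avoided. If
$N$ is prime, direct sequences exist in every characteristic greater than
$N$ and do not exist in characteristic $N$. This happens in
Example~\ref{exa:main}, where $N=7$.

\section{Skewing}\label{sec:skewing}

The skew Schur function $s_{\pi/\beta}(v)$ is the coefficient of
$s_\beta(w)$ in $s_\pi(w,v)$. On good functors of $W$, this coefficient is
extracted by $\Hom_W(\Delta_\beta(W),-)$. Indeed, applying (P4) to the
filtration in (P1) gives
\begin{equation}\label{equ:skew}
\Hom_W\bigl(\Delta_\beta(W),S_\pi(W\oplus V)\bigr)\cong S_{\pi/\beta}(V),
\end{equation}
naturally in $V$, where $S_{\pi/\beta}=0$ if $\beta\not\subseteq\pi$. The
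next lemma, a variant of the theorem of \cite{Kul00}, says that an extra
tensor factor depending only on $W$ removes cells from the inner partition.

\begin{lemma}\label{lem:skew}
Let $B(U,W)$ be filtered by the $S_\pi(U)\otimes S_\rho(W)$, with
multiplicities $m_{\pi\rho}$. Then $B(W\oplus V,W)$ is a good functor of $W$
for each $V$, and
\[
C(V)=\Hom_W\bigl(\Delta_\mu(W),B(W\oplus V,W)\bigr)
\]
is filtered by the $S_{\pi/\beta}(V)$, with
$\sum_\rho m_{\pi\rho}\langle s_{\mu/\beta},s_\rho\rangle$ factors for each
pair $(\pi,\beta)$.
\end{lemma}

\begin{proof}
Each $S_\pi(W\oplus V)\otimes S_\rho(W)$ is good in $W$ by (P1) and (P3).
This gives the first claim. By Lemma~\ref{lem:hom}, it also reduces the
second to the case $B(U,W)=S_\pi(U)\otimes S_\rho(W)$. In that case
adjunction gives
\[
C(V)\cong\Hom_{X,Y}\bigl(\Delta_\mu(X\oplus Y),\
S_\pi(X\oplus V)\otimes S_\rho(Y)\bigr).
\]
By the duals of (P1) and (P3), the first argument is filtered by the
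$\Delta_\beta(X)\otimes\Delta_\gamma(Y)$, with multiplicities
$\langle s_{\mu/\beta},s_\gamma\rangle$. By the K\"unneth formula,
Lemma~\ref{lem:hom} and \eqref{equ:skew},
\[
\Ext^i_{X,Y}\bigl(\Delta_\beta(X)\otimes\Delta_\gamma(Y),\
S_\pi(X\oplus V)\otimes S_\rho(Y)\bigr)
\]
is $S_{\pi/\beta}(V)$ if $i=0$ and $\gamma=\rho$, and is zero otherwise.
Hence the filtration of the first argument induces a filtration of $C(V)$
with the stated factors. It is natural in $V$, because $V$ appears only in
the second argument.
\end{proof}

To use this lemma we must express $S_{\si/\tau}(V)$ through $W\oplus V$ and
$W$. The following definition lifts the expansion of a symmetric function at
a difference of two alphabets.

\begin{definition}\label{def:difference}
Let $G$ be homogeneous of degree $n$. A \emph{difference resolution} of $G$
is an exact sequence of bifunctors of $W$ and $V$ of the form
\[
0\to B_n(W\oplus V,W)\to\cdots\to B_0(W\oplus V,W)\to G(V)\to0,
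\]
where $B_k(U,W)$ is filtered by the $S_\pi(U)\otimes S_\rho(W)$ with
$|\rho|=k$, with multiplicities $\langle\ch G,s_\pi s_{\rho^t}\rangle$. A
\emph{difference coresolution} is the same with all arrows reversed.
\end{definition}

\begin{proposition}\label{prop:transfer}
If $S_{\si/\tau}$ has a difference resolution (resp.\ coresolution) over
$\kk$, then $(\la/\mu,\si/\tau)$ has an LR-resolution (resp.\
LR-coresolution) over $\kk$ for every $\la/\mu$.
\end{proposition}

\begin{proof}
Tensor the given sequence with $S_\la(W\oplus V)$, which keeps it exact. By
(P3), the bifunctor $S_\la(U)\otimes B_k(U,W)$ is filtered by the
$S_\lp(U)\otimes S_\rho(W)$ with $|\rho|=k$, with multiplicities
\[
\sum_\pi\langle s_{\lp/\la},s_\pi\rangle\,
\langle s_{\si/\tau},s_\pi s_{\rho^t}\rangle
=\langle s_{\si/\tau},s_{\lp/\la}s_{\rho^t}\rangle .
\]
By Lemma~\ref{lem:skew} and (P1), every term of the tensored sequence is
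good in $W$. So the sequence remains exact when we apply
$\Hom_W(\Delta_\mu(W),-)$. By \eqref{equ:skew}, the term
$S_\la(W\oplus V)\otimes S_{\si/\tau}(V)$ becomes
$S_{\la/\mu}(V)\otimes S_{\si/\tau}(V)$. By Lemma~\ref{lem:skew}, the $k$th
term becomes a functor filtered by the $S_{\lp/\mm}$, with multiplicities
\[
\sum_{|\rho|=k}\langle s_{\si/\tau},s_{\lp/\la}s_{\rho^t}\rangle\,
\langle s_{\mu/\mm},s_\rho\rangle .
\]
This sum is $c(\lp,\mm)$ if $|\mu/\mm|=k$ and is zero otherwise.
\end{proof}

Write $\Omega_m^j=\Sym^{m-j}\otimes\Wg^j$ and
$\Omega_m=\bigoplus_j\Omega_m^j$. The \emph{Koszul differential} is
\begin{equation}\label{equ:koszul}
\kappa(f\otimes w_1\wedge\cdots\wedge w_j)=\sum_{i=1}^j(-1)^{i-1}
fw_i\otimes w_1\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge w_j .
\end{equation}
For $m\geq1$, the complex $(\Omega_m,\kappa)$ is exact over any ring.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dual}]
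By base change we may work over $\ZZ$. Put $U=W\oplus V$ and consider
\begin{gather}
0\to\Wg^nW\to\cdots\to\Sym^{n-k}U\otimes\Wg^kW\to\cdots\to
\Sym^nU\to\Sym^nV\to0,\label{equ:k1}\\
0\to\Wg^nV\to\Wg^nU\to\cdots\to\Sym^kW\otimes\Wg^{n-k}U\to\cdots\to
\Sym^nW\to0.\label{equ:k2}
\end{gather}
The differentials are given by \eqref{equ:koszul}, where the vector that
moves passes through the inclusion $W\to U$ in \eqref{equ:k1} and through
the projection $U\to W$ in \eqref{equ:k2}. The maps involving $V$ alone are
induced by the projection $U\to V$ and the inclusion $V\to U$.

Decompose both sequences by their degree $m$ in $W$. For $m=0$ we get the
identity map of $\Sym^nV$ or of $\Wg^nV$. For $m\geq1$ we get
$(\Omega_m(W),\kappa)$ tensored with $\Sym^{n-m}V$ or with $\Wg^{n-m}V$.
Thus both sequences are exact.

For $|\rho|=k$, the number $\langle h_n,s_\pi s_{\rho^t}\rangle$ is $1$ if
$(\pi,\rho)=((n-k),(1^k))$ and is $0$ otherwise. So \eqref{equ:k1} is a
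difference resolution of $\Sym^n$. Transposing $\pi$ and $\rho$ shows that
\eqref{equ:k2} is a difference coresolution of $\Wg^n$. Now apply
Proposition~\ref{prop:transfer}. In the first case its proof produces the
terms \eqref{equ:terms}.
\end{proof}

\section{Nonsingular shapes}\label{sec:lr}

We obtain further difference resolutions by mapping projective functors into
\eqref{equ:k1} and \eqref{equ:k2}. Two lemmas supply the projectives. The
first shows that $\delta(\theta)$ can be read from $s_\theta$.

\begin{lemma}\label{lem:diagonals}
The number $\delta(\theta)$ is the largest $m\leq|\theta|$ such that
\[
\langle s_\theta,\ h_1^{|\theta|-m}h_{m-j}e_j\rangle\neq0
\quad\text{for some }j .
\]
Consequently, $\delta(\pi)\leq\delta(\theta)$ for every constituent $\pi$ of
$\theta$.
\end{lemma}

\begin{proof}
By the Pieri rules, the inner product counts the ways of building $\theta$
outwards by adding $|\theta|-m$ single cells, then an $(m-j)$-horizontal
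strip, then a $j$-vertical strip. The union of the two strips is a skew
shape with no $2\times2$ square, so it has at most one cell on each
diagonal. Hence $m\leq\delta(\theta)$.

Conversely, the outermost cells of the diagonals of $\theta$ form its outer
rim, which has $\delta(\theta)$ cells. The rim cells lying directly above
another rim cell form a vertical strip that can be removed from $\theta$.
The remaining rim cells then form a removable horizontal strip. So
$m=\delta(\theta)$ is attained. The last claim follows from Schur
positivity.
\end{proof}

\begin{lemma}\label{lem:projective}
If a partition $\pi$ is nonsingular over $\kk$, then $S_\pi$ and
$\Delta_\pi$ are direct summands of $T^{|\pi|}$. If $\theta$ is nonsingular
over $\kk$, then $S_\theta$ and $\Delta_\theta$ are projective, and every
good functor with character $s_\theta$ is isomorphic to $S_\theta$.
\end{lemma}

\begin{proof}
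Work first over $\ZZ$. Antisymmetrizing along columns and then multiplying
along rows gives a surjection $q\colon T^{|\pi|}\to S_\pi$. Symmetrizing
along rows gives an injection
$\iota\colon S_\pi\subseteq\bigotimes_i\Sym^{\pi_i}\to T^{|\pi|}$. The
composite $\iota q$ is a Young symmetrizer, so $(\iota q)^2=H\iota q$, where
$H$ is the product of the hook lengths of $\pi$. Cancelling $\iota$ and $q$
gives $q\iota=H$. This identity persists over $\kk$, where $H$ is
invertible. So $S_\pi$ is a summand of $T^{|\pi|}$, and by duality so is
$\Delta_\pi$.

A good functor with character $s_\theta$ therefore has projective factors,
and is their direct sum. The remaining claims follow.
\end{proof}

The first complex in the next proof is a form of the Schur complex of
\cite{ABW82}. The functor $G_Q$ in the second part comes from the duality of
\cite[Section 7]{AB88}.

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
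By base change we may replace $R$ by the subring $\kk$ of $\QQ$ obtained by
inverting the hook lengths that the hypothesis requires to be invertible.
Over this ring, $\Hom(F,G)$ is free of rank $\langle\ch F,\ch G\rangle$ for
all functors $F$ and $G$, as we see by extending scalars to $\QQ$.

(a) Let $Q=\Delta_{\si/\tau}$. Each connected component of $\si/\tau$
contributes a tensor factor that is a divided power or is covered by
Lemma~\ref{lem:projective}, so $Q$ is projective. In \eqref{equ:k1}, replace
$W$ and $V$ by $W\otimes X$ and $V\otimes X$, and apply the exact functor
$\Hom_X(Q(X),-)$. By \eqref{equ:yoneda} we obtain a resolution of
$Q^\sharp(V)=S_{\si/\tau}(V)$ with terms $B_k(W\oplus V,W)$, where
\[
B_k(U,W)=\Hom_X\bigl(Q(X),\ \Sym^{n-k}(U\otimes X)\otimes\Wg^k(W\otimes X)\bigr).
\]
By (P2) and the projectivity of $Q$, this bifunctor is filtered by the
\[
S_\pi(U)\otimes S_\rho(W)\otimes\Hom(Q,S_\pi\otimes\Delta_{\rho^t}),
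\qquad |\pi|=n-k,\quad|\rho|=k .
\]
The last factor is free of rank
$\langle s_{\si/\tau},s_\pi s_{\rho^t}\rangle$. We have thus constructed a
difference resolution, and Proposition~\ref{prop:transfer} applies.

(b) This time $Q=\Delta_{(\si/\tau)^t}$ is projective. The same operations
on \eqref{equ:k2} give a coresolution of
\[
G_Q(V)=\Hom_X\bigl(Q(X),\Wg^n(V\otimes X)\bigr).
\]
Its $k$th bifunctor is filtered by the $S_\pi(U)\otimes S_\rho(W)$ with
$|\rho|=k$, with multiplicities
$\langle\ch Q,s_{\pi^t}s_\rho\rangle=\langle s_{\si/\tau},s_\pi s_{\rho^t}\rangle$.
By Proposition~\ref{prop:transfer}, it remains to prove that
$G_Q\cong S_{\si/\tau}$.

The exterior algebra takes direct sums to tensor products, so (P5) gives
$G_{Q_1\otimes Q_2}\cong G_{Q_1}\otimes G_{Q_2}$ for homogeneous projectives
$Q_1$ and $Q_2$. We may therefore assume that $\si/\tau$ is connected. By
(P2), $G_Q$ is good with character $s_{\si/\tau}$. If $\si/\tau$ is a
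column, its filtration has the single factor $\Wg^n$. Otherwise
$G_Q\cong S_{\si/\tau}$ by Lemma~\ref{lem:projective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}(a)]
Suppose $c(\lp,\mm)\neq0$. Then some constituent $\pi$ of $\lp/\la$ is
contained in a constituent of $\si/\tau$, and $\lp$ is a constituent of
$\la*\pi$. Two applications of Lemma~\ref{lem:diagonals} give
\begin{equation}\label{equ:bound}
\delta(\lp/\mm)\leq\delta(\lp)\leq\delta(\la)+\delta(\pi)\leq N .
\end{equation}
Over $\ZZ[1/N!]$, Theorem~\ref{thm:lr} provides an LR-resolution and an
LR-coresolution. By \eqref{equ:bound} and Lemma~\ref{lem:projective}, all
their filtration factors are projective, so the filtrations split. Now
change base to $R$.
\end{proof}

\section{Two obstructions}\label{sec:obstructions}

Definition~\ref{def:lr} prescribes neither the differentials nor the
extensions inside the $C_k$. To rule out such sequences, we need invariants
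that are controlled by the filtration factors alone. We take them from the
Frobenius twist and from the Koszul and de~Rham differentials, following
methods of functor cohomology developed in \cite{FLS94,FS97}. In this
section, $P=S_{\la/\mu}\otimes S_{\si/\tau}$.

\subsection{The Frobenius twist}

Let $\kk$ be a field of characteristic $p>0$, and let $I\subseteq\Sym^p$ be
the subfunctor spanned by $p$th powers. Fix $m\geq0$ and put
$E^j(F)=\Ext^j(I\otimes T^m,F)$, with $E^j=0$ for $j<0$. Part (a) of the
following lemma is standard.

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item[(a)] For a partition $\nu$, the space $\Ext^j(I,S_\nu)$ is $\kk$ if
$\nu$ is a hook of size $p$ and leg $j$, and is zero otherwise.
\item[(b)] If $\alpha,\beta,\gamma$ are partitions and
$E^j(S_\alpha\otimes S_\beta\otimes S_\gamma)\neq0$, then one of them
contains a hook of size $p$ and leg $j$.
\end{enumerate}
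\end{lemma}

\begin{proof}
Since $I(X\oplus Y)=I(X)\oplus I(Y)$, adjunction shows that
$\Ext^*(I,F\otimes G)=0$ when $F$ and $G$ are homogeneous of positive
degree. This is Pirashvili's vanishing lemma; see \cite{FS97}.

(a) We may assume $|\nu|=p$. If $\nu$ is not a hook, then $\delta(\nu)<p$.
So $S_\nu$ is a summand of $T^p$, and the vanishing lemma applies. For
$\nu=(p)$, use \eqref{equ:yoneda} and the injectivity of $\Sym^p$. The other
hooks follow by induction from the vanishing lemma and the exact sequences
\[
0\to S_{(p-l,1^l)}\to\Sym^{p-l}\otimes\Wg^l\to S_{(p-l+1,1^{l-1})}\to0,
\qquad1\leq l<p,
\]
into which the Koszul complex breaks \cite[Section 2.1]{Wey03}.

(b) By (P1), the bifunctor
$(S_\alpha\otimes S_\beta\otimes S_\gamma)(X\oplus Y)$ is filtered by
bifunctors $(S_{\alpha'}\otimes S_{\beta'}\otimes S_{\gamma'})(X)\otimes M(Y)$
with $\alpha'\subseteq\alpha$, $\beta'\subseteq\beta$ and
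$\gamma'\subseteq\gamma$. By (P5) and the projectivity of $T^m$, one of
these must satisfy
\[
\Ext^j(I,S_{\alpha'}\otimes S_{\beta'}\otimes S_{\gamma'})\otimes\Hom(T^m,M)\neq0 .
\]
By the vanishing lemma, only one of $\alpha',\beta',\gamma'$ is nonempty,
and by (a) it is the required hook.
\end{proof}

The idea of the next proof is that a square has two outer corners at which
cells can be added. So $C_0$ has twice as much cohomology as $P$, and the
other $C_k$ cannot cancel the excess.

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
We have $r+s=p+1$, so we may assume $m<p$. Every constituent of $\si/\tau$
has at most $r$ rows and $s$ columns, so the only hook that can occur is
$(s,1^{r-1})$. By the Murnaghan--Nakayama rule, it occurs exactly once.

Suppose $c(\lp,\mm)\neq0$ and $|\mu/\mm|=k$. The shape $\lp/\mm$ has $p+m$
cells, which is at most the side of the square $\la$. It therefore consists
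of three pieces, possibly empty, that share no row or column. These are a
partition $\alpha$ to the right of $\la$, a partition $\beta$ above $\la$,
and $\la/\mm$, which is the $180^\circ$ rotation of a partition $\gamma$. By
(P1) and (P3),
\[
S_{\lp/\mm}\cong S_\alpha\otimes S_\beta\otimes S_\gamma,\qquad
|\alpha|+|\beta|=p-k,\quad|\gamma|=k+m .
\]

First let $k=0$, so that $S_\gamma\cong S_{\la/\mu}$ has degree $m<p$. By
Lemma~\ref{lem:twist}(b), $E^*$ vanishes on the factor unless $|\alpha|=p$
or $|\beta|=p$. The factors of each of these two kinds are the
$S_{\la/\mu}\otimes S_\pi$, with multiplicities
$\langle s_{\si/\tau},s_\pi\rangle$. These same functors filter $P$, and on
each of them $E^*$ is concentrated in degree $r-1$. Moreover,
$E^{r-1}(P)\neq0$. Indeed, $P(X\oplus Y)$ has the direct summand
$S_{\si/\tau}(X)\otimes S_{\la/\mu}(Y)$, which by (P5) and
Lemma~\ref{lem:twist}(a) contributes $\Hom(T^m,S_{\la/\mu})\neq0$. Hence
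\begin{equation}\label{equ:excess}
\dim E^{r-1}(C_0)=2\dim E^{r-1}(P)>\dim E^{r-1}(P).
\end{equation}

Now let $k\geq1$ and suppose $E^j(S_{\lp/\mm})\neq0$. Since
$|\alpha|,|\beta|<p$, the partition $\gamma$ contains $(p-j,1^j)$, and so
$k\geq p-m$. By \eqref{equ:coefficient}, there is a constituent $\rho$ of
$\mu/\mm$ such that $\rho^t$ is contained in a constituent of $\si/\tau$.
Thus $\rho$ has at most $s$ rows and $r$ columns. The rotation of $\mu/\mm$
is a skew shape with outer partition $\gamma$, so $\rho\subseteq\gamma$ and
$|\gamma/\rho|=m$. Therefore $j+1\leq s+m$ and $p-j\leq r+m$. We have shown
that, for $k\geq1$,
\begin{equation}\label{equ:range}
E^j(C_k)\neq0\quad\Longrightarrow\quad
k\geq r+s-1-m\ \text{ and }\ s-1-m\leq j\leq s-1+m .
\end{equation}

Given an LR-resolution, let $K$ be the kernel of $C_0\to P$. By
\eqref{equ:excess}, $E^{r-1}(K)\neq0$. Splitting
$0\to C_p\to\cdots\to C_1\to K\to0$ into short exact sequences, we find
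$k\geq1$ with $E^{r+k-2}(C_k)\neq0$. Then \eqref{equ:range} gives
$r+(r+s-1-m)-2\leq s-1+m$, that is, $r\leq m+1$.

Given an LR-coresolution, let $K$ be the cokernel of $P\to C_0$. Again
$E^{r-1}(K)\neq0$, and from $0\to K\to C_1\to\cdots\to C_p\to0$ we find
$k\geq1$ with $E^{r-k}(C_k)\neq0$. Then \eqref{equ:range} gives
$s-1-m\leq r-(r+s-1-m)$, that is, $s\leq m+1$.
\end{proof}

\subsection{The de~Rham differential}

Let $\kk$ again be any principal ideal domain. For partitions that differ by
moving one cell, Kulkarni \cite{Kul06} showed that the integral extension
group between their Weyl modules has order equal to the difference of the
contents of the two positions. The number $N$ plays a similar part for skew
shapes.

Regard $\bigoplus_m\Omega_m(V)$ as the algebra of polynomial differential
forms. The de~Rham differential $d\colon\Omega^j_m\to\Omega^{j+1}_m$ is a
graded derivation, and Cartan's formula gives $\kappa d+d\kappa=m$ on
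$\Omega_m$. For a good functor $F$, homogeneous of degree $e\geq m\geq1$,
define
\[
H^j_m(F)=\Hom(F^\sharp,\Omega^j_m\otimes T^{e-m}),\qquad
H_m(F)=\bigoplus_jH^j_m(F).
\]
The operators $\kappa$ and $d$ act on $H_m(F)$, naturally in $F$. By
Lemma~\ref{lem:hom}, the module $H^j_m(F)$ is free of rank
$\langle\ch F,h_1^{e-m}h_{m-j}e_j\rangle$, the complex $(H_m(F),\kappa)$ is
exact, and $H_m$ preserves finite exact sequences of good functors.

\begin{proof}[Proof of Theorem~\ref{thm:direct}(b)]
Put $a=\delta(\la/\mu)$ and $b=\delta(\si/\tau)$. The hypothesis on
$\la/\mu$ gives $a=\delta(\la)$, so $N=a+b$, and $P$ has degree at least
$N$. We will show that $d$ is divisible by $N$ on $H_N(C_0)$, then on
$H_N(P)$, and then on $H_a(S_{\la/\mu})$.

Let $F=S_{\lp/\mu}$ be one of the summands of $C_0$. The product
$h_{N-j}e_j$ is the sum of the Schur functions of the hooks of size $N$ with
leg $j$ or $j-1$. So $H^j_N(F)=0$ unless $\lp$ contains one of these hooks.
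By \eqref{equ:bound} we have $\delta(\lp)\leq N$, so $\lp$ contains at most
one hook of size $N$. Thus $H_N(F)$ is concentrated in two degrees $l$ and
$l+1$, and $\kappa\colon H^{l+1}_N(F)\to H^l_N(F)$ is an isomorphism. By
Cartan's formula, $d=N\kappa^{-1}$ in degree $l$, and clearly $d=0$ in
degree $l+1$. Since $C_0$ is a direct sum of such functors, $d$ vanishes on
$H_N(C_0)$ modulo $N$.

Applying $H_N$ to the given sequence yields a finite exact sequence of free
$\kk$-modules, which remains exact modulo $N$. So, modulo $N$, the module
$H_N(P)$ is a quotient or a submodule of $H_N(C_0)$, compatibly with $d$.
Hence
\begin{equation}\label{equ:divisible}
d\,H_N(P)\subseteq N\,H_N(P).
\end{equation}

By Lemma~\ref{lem:diagonals}, the free modules $H_a(S_{\la/\mu})$ and
$H_b(S_{\si/\tau})$ are nonzero. Choose a basis element $g$ of some
$H^j_b(S_{\si/\tau})$. If $Y$ has rank at least $n$, the matrix entries of
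$g_Y$ generate the unit ideal, since otherwise $g$ would be a multiple of a
nonunit. For $f\in H^i_a(S_{\la/\mu})$, multiplication of forms turns
$f\otimes g$ into an element $fg\in H_N(P)$, and
\[
d(fg)=(df)g+(-1)^if(dg).
\]
Evaluate this at $X\oplus Y$ and restrict to
$\Delta_{\la/\mu}(X)\otimes\Delta_{\si/\tau}(Y)$. The algebra of forms on
$X\oplus Y$ is the tensor product of those on $X$ and on $Y$, so the
component of exterior degree $i+1$ in $X$ is $(df)_X\otimes g_Y$. By
\eqref{equ:divisible}, all its matrix entries lie in $N\kk$. By the choice
of $g$, so do all those of $(df)_X$. Therefore
$d\,H_a(S_{\la/\mu})\subseteq N\,H_a(S_{\la/\mu})$.

Finally, $af=\kappa df+d\kappa f$ lies in $N\,H_a(S_{\la/\mu})$ for every
$f$ in this nonzero free module. It follows that $a\in N\kk$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The differential moves one cell}

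The proof in \cite{AM11} cancels tableaux by slides that trade a cell of the
inner strip for a cell of the outer strip. The differential of
\eqref{equ:main} behaves in the same way. To see this, work over $\QQ$ and
put $U=W\oplus V$ and $A_k=S_\la(U)\otimes\Sym^{n-k}U$. Decompose $A_k$ into
isotypic components, first under $\mathrm{GL}(U)$ and then under
$\mathrm{GL}(W)$:
\[
A_k=\bigoplus_{\lp,\,\beta}A_{\lp,\beta},\qquad
A_{\lp,\beta}\cong S_\beta(W)\otimes S_{\lp/\beta}(V).
\]
The summand $S_{\lp/\mm}$ of \eqref{equ:terms} is
$\Hom_W(\Delta_\mu(W),A_{\lp,\mm}\otimes\Wg^kW)$. The differential is built
from the multiplication map $A_k\otimes W\to A_{k-1}$. This map is
$\mathrm{GL}(W)$-equivariant, and it is the restriction of a
$\mathrm{GL}(U)$-equivariant map on $A_k\otimes U$. By the Pieri rule for
each group, the differential sends $S_{\lp/\mm}$ into the sum of those
$S_{\alpha/\beta}$ for which $\alpha/\lp$ and $\beta/\mm$ are single cells.

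\subsection{Below the bounds}

The bounds in Section~\ref{sec:results} are sharp as functions of the number
of diagonals, but they do not settle every individual shape at every smaller
prime. We have not determined exactly which primes below $N$ allow a direct
sequence for a given pair of shapes. Nor have we extended
Corollary~\ref{cor:degreep} beyond degree $p$. The proof of
Theorem~\ref{thm:lr}(a) uses only that $\Delta_{\si/\tau}$ is projective,
which suggests the following.

\begin{question}
Suppose that $(\la/\mu,\si/\tau)$ has an LR-resolution over $\ZZ_{(p)}$ for
every $\la/\mu$. Must $\Delta_{\si/\tau}$ be projective over $\ZZ_{(p)}$?
\end{question}

\end{document}
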